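\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\obj}{\operatorname{ob}}
\newcommand{\uni}{\operatorname{uni}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Cmax}{\mathrm{C}^*_{\max}}
\newcommand{\Ccat}{\mathsf{C}_1^*\mathsf{cat}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem*{conventions*}{Conventions}

\begin{document}

\title[The unitary model of C*-categories]{A short construction of the unitary monoidal model category of C*-categories}
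\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dell'Ambrogio's theorem that small real or complex $\Cs$-categories, with the unitary equivalences and the maximal tensor product, form a cofibrantly generated simplicial symmetric monoidal model category. One property of the functor categories $\Cs(A,B)$ yields both lifting axioms, the pushout product axiom and the simplicial axiom. One exponential law yields the closed monoidal structure and the monoidality of the groupoid $\Cs$-category.
\end{abstract}

\maketitle

\section{Introduction}

A $\Cs$-category is a $\Cs$-algebra with several objects, the basic example being a family of Hilbert spaces with the bounded operators between them. The extra objects bring a feature that algebras lack: the $*$-functors from $A$ to $B$ are themselves the objects of a $\Cs$-category $\Cs(A,B)$. This article bases the homotopy theory of $\Cs$-categories on that feature.

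The categories $\Cs(A,B)$ are due to Ghez, Lima and Roberts~\cite{glr}, and groupoid $\Cs$-categories were studied by Mitchener~\cite{mitchener}. Dell'Ambrogio~\cite{da} added colimits and the maximal tensor product. Following Rezk's account~\cite{rezk} of the canonical model structure on categories, he then proved the result below. Here $\Ccat$ is the category of small unital $\Cs$-categories, $\pi K$ is the maximal $\Cs$-category of the fundamental groupoid of a simplicial set~$K$, and $\nu A$ is the nerve of the groupoid of unitaries of~$A$.

\begin{thm*}[Dell'Ambrogio]
There is a cofibrantly generated model structure on $\Ccat$ in which a $*$-functor $F$ is
\begin{enumerate}
\item a weak equivalence when it is a unitary equivalence, or, what is the same, an equivalence of underlying categories;
\item a cofibration when it is injective on objects;
\item a fibration when every unitary $Fx\to y$ is the image of a unitary with source~$x$.
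\end{enumerate}
With the tensor product $\otimes_{\max}$ and the internal Hom $\Cs(-,-)$, this is a symmetric monoidal model category. The functor $\pi$ is a strong symmetric monoidal left Quillen functor, so that $\Ccat$ is a symmetric $\sSet$-algebra. It is a simplicial model category for
\[
A\otimes K=A\otimes_{\max}\pi K,\qquad A^K=\Cs(\pi K,A),\qquad \Map(A,B)=\nu\,\Cs(A,B).
\]
\end{thm*}

We know of two other routes to parts of this statement. Bunke~\cite{bunke} adapts the arguments of~\cite{da} to several kinds of $*$-categories. For complex $\Cs$-categories he obtains the cofibrantly generated simplicial model structure, and also local presentability. Lack~\cite[Theorem~3.3]{lack} puts a model structure on any $2$-category with finite limits and colimits. To use his theorem here one would still have to construct those limits and colimits, identify the cofibrations, and treat the generators and the tensor product.

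We prove the whole statement (Theorems \ref{thm:closed}, \ref{thm:model} and~\ref{thm:simplicial}, Proposition~\ref{prop:gen} and Corollary~\ref{cor:monoidal}) without using results from these papers. The proof is shorter for three reasons.

First, we reverse the order followed in \cite{da} and~\cite{lack}, where the model axioms come first and their enriched versions later. For a cofibration $i\colon A\to B$ and a fibration $p\colon C\to D$, we show at the outset that
\[
[i,p]\colon \Cs(B,C)\longrightarrow \Cs(A,C)\times_{\Cs(A,D)}\Cs(B,D)
\]
is a fibration, and is trivial if $i$ or $p$ is (Proposition~\ref{prop:key}). This takes one conjugation by unitaries. It replaces both constructions of lifts in~\cite{da}, the adjustment of quasi-inverses to strict retractions, and the analysis of pushout products.

Second, we use $*$-functors of several variables, each of which may range over a $\Cs$-category \emph{or a groupoid}. The associativity of $\otimes_{\max}$, the isomorphism $\Cmax\mathcal G\otimes_{\max}\Cmax\mathcal H\simeq\Cmax(\mathcal G\times\mathcal H)$ and all their coherence conditions then become cases of Lemma~\ref{lemma:exp}.

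Third, these arguments use universal objects only through the functors they represent. So we can omit free $*$-categories, their coequalizers, maximal seminorms and completions. The only colimits we compute are those of long chains, which need no completion.

Most of the individual devices are known. Lemma~\ref{lemma:univ} is Freyd's solution set argument~\cite[V.6]{maclane}, used for the same purpose by Phillips~\cite{phillips} and in~\cite{da}. Lemma~\ref{lemma:eq}, the two factorizations and all but one of the generating maps are taken from \cite{rezk,da}. Lack~\cite[\S2]{lack} points out that lifting amounts to the surjectivity of $[i,p]$ on objects, and the 2-out-of-3 step in Proposition~\ref{prop:key} is a standard one (cf.~\cite[Ch.~1]{rv}). Obtaining tensor products from maps of several variables is the method of representable and closed multicategories \cite{hermida,manzyuk}. Bilinear $*$-functors appear in~\cite{av}, and groupoids are treated as categories with involution in~\cite{bunke}. Lemma~\ref{lemma:chains} extends a familiar fact about Banach spaces. Our contribution is the way these are combined.

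\begin{conventions*}
We work over $\F=\mathbb R$ or $\mathbb C$. All $\Cs$-categories and groupoids are small and unital, and functors preserve identities. Distinct Hom sets are disjoint, and we identify objects with their identity arrows when convenient. Model categories are as in Hovey~\cite{hovey}: they have all small limits and colimits, and functorial factorizations.
\end{conventions*}

\section{Preliminaries on $\Cs$-categories}

\subsection{Definitions}

A \emph{$*$-category} is an $\F$-linear category with antilinear maps $A(x,y)\to A(y,x)$, $a\mapsto a^*$, such that $a^{**}=a$ and $(ba)^*=a^*b^*$. A \emph{$*$-functor} is a linear functor preserving~$*$. A \emph{$\Cs$-category} is a $*$-category whose Hom spaces are Banach spaces, in which $\|ba\|\le\|b\|\|a\|$ and $\|a^*a\|=\|a\|^2$, and in which every $a^*a$ has spectrum in $[0,\infty)$. We write $\Hom(A,B)$ for the set of $*$-functors $A\to B$; these are the morphisms of $\Ccat$. An arrow $u$ is \emph{unitary} if $u^*=u^{-1}$. The unitaries of $A$ have norm at most one and form a groupoid $\uni A$.

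Each $A(x,x)$ is a real or complex $\Cs$-algebra, possibly zero. We use two textbook facts about these~\cite{goodearl}: $*$-homomorphisms are contractive, and a self-adjoint element has real spectrum and an isometric continuous functional calculus. The first, applied to $a^*a$, shows that \emph{all $*$-functors between $\Cs$-categories are contractive}. The second shows that
\begin{equation}\label{eq:pos}
\|a\|\le 1\quad\Longrightarrow\quad\|1-a^*a\|\le 1 .
\end{equation}
Conversely, \eqref{eq:pos} can replace the spectral condition in the definition. Indeed, for $\|a\|\le1$ and $t>0$ it makes $a^*a+t=(1+t)-(1-a^*a)$ invertible, and over $\mathbb C$ the other axioms already force the spectrum of $a^*a$ to be real.

\subsection{Elementary constructions}\label{subsec:constr}

With positivity in the form~\eqref{eq:pos}, the axioms visibly pass to norm-closed $*$-subcategories. They also pass to $\prod_jA_j$, whose objects are all families of objects and whose arrows are the bounded families of arrows, with the supremum norm. Since $*$-functors are contractive, this is a product in $\Ccat$, and the ordinary equalizer of two $*$-functors is norm-closed. Hence $\Ccat$ is complete, and its finite limits are those of the underlying categories. The final object is the zero algebra~$\mathbf 0$, and the initial object is the empty category~$\emptyset$.

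\begin{construction}[Reindexing]
For a map of sets $f\colon S\to\obj B$, let $f^*B$ be the $\Cs$-category with object set $S$, Hom spaces $B(fs,fs')$, and the operations of~$B$. It has a fully faithful projection $f^*B\to B$.
\end{construction}

\begin{construction}[Conjugation]\label{constr:conj}
Let $L\colon B\to C$ be a $*$-functor, and choose for each $y\in\obj B$ any unitary $u_y$ with source~$Ly$. There is a unique $*$-functor $L^u$ for which $u$ is a natural transformation $L\to L^u$. It sends $b\colon y\to y'$ to $u_{y'}\,L(b)\,u_y^*$.
\end{construction}

\subsection{Functor categories}

For an arrow $g$ of a groupoid $\mathcal G$, put $g^*=g^{-1}$ and $\|g\|=1$. By a \emph{$*$-functor} from $\mathcal G$ to a $\Cs$-category $C$ we mean a functor preserving~$*$, that is, a functor $\mathcal G\to\uni C$. It is again contractive.

Let $X$ be a $\Cs$-category or a groupoid. The objects of $\Cs(X,C)$ are the $*$-functors $X\to C$, and its arrows are the natural transformations $\alpha$ with $\sup_x\|\alpha_x\|<\infty$. If $\alpha$ is natural then so is $(\alpha_x^*)_x$, because the adjoint of the naturality square at $a^*$ is the required square at~$a$. Thus $\Cs(X,C)$ is a closed $*$-subcategory of the reindexing of $\prod_{x\in\obj X}C$ along $L\mapsto(Lx)_x$, and so it is a $\Cs$-category. Its unitaries are the natural transformations with unitary components.

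\section{Universal constructions}

\subsection{Bounded systems of equations}

A \emph{bounded system} consists of a set $S$ of unknowns, a bound $r_s\in[0,\infty)$ for each $s\in S$, and a set of equations. The two sides of an equation are finite expressions in the unknowns, formed with the operations of source, target, composition, sum, scalar multiple and adjoint. A \emph{solution} in a $\Cs$-category is a family of arrows $c=(c_s)$ with $\|c_s\|\le r_s$ for which both sides of each equation are defined and equal. Every $*$-functor carries solutions to solutions.

\begin{lemma}\label{lemma:univ}
Every bounded system has a solution $c$ in a $\Cs$-category $U$ such that any solution in any $C$ is the image of $c$ under a unique $*$-functor $U\to C$.
\end{lemma}

\begin{proof}
Let $\kappa=(|S|+2)^{\aleph_0}$. The $*$-subcategory generated by a solution has at most $\kappa$ arrows, and so does its closure, as $\kappa^{\aleph_0}=\kappa$. Up to isomorphism there is only a set of pairs $(C_j,c^j)$ consisting of a $\Cs$-category with at most $\kappa$ arrows and a solution in it. Thanks to the bounds, the families $c_s=(c^j_s)_j$ are arrows of $\prod_jC_j$, and they form a solution. Let $U$ be the closed $*$-subcategory they generate. Any solution in $C$ is the image of $c$ under some composite $U\to C_j\to C$. Two $*$-functors that agree on $c$ have all of $U$ as their equalizer.
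\end{proof}

\begin{cor}\label{cor:colim}
The category $\Ccat$ is cocomplete.
\end{cor}

\begin{proof}
Given a small diagram $(A_j)$, take one unknown, with bound $\|a\|$, for each arrow $a$ of each~$A_j$. The conditions for defining $*$-functors $A_j\to C$ compatible with the diagram are equations, and they imply the bounds. So the solutions are the cocones.
\end{proof}

\subsection{Tensor products and groupoid $\Cs$-categories}

\begin{definition}
Let $\X=(X_1,\dots,X_n)$, with $n\ge0$, be a list whose entries are $\Cs$-categories or groupoids. For a $\Cs$-category $C$, let $\Mul(\X;C)$ be the set of ordinary functors $\Phi\colon X_1\times\dots\times X_n\to C$ that are $*$-functors in each variable when the other variables are fixed at objects.
\end{definition}

An arrow $(a_1,\dots,a_n)$ is a composite of arrows that move one variable at a time, so
\begin{equation}\label{eq:bound}
\|\Phi(a_1,\dots,a_n)\|\le\|a_1\|\cdots\|a_n\|.
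\end{equation}
The elements of $\Mul(\X;C)$ are therefore the solutions of a bounded system, with one unknown for each $(a_1,\dots,a_n)$. By Lemma~\ref{lemma:univ}, the functor $\Mul(\X;-)$ is represented by a $\Cs$-category $\langle\X\rangle$ and a universal element $\eta_\X\in\Mul(\X;\langle\X\rangle)$. The basic cases are as follows.
\begin{itemize}
\item For the empty list, $\Mul(\,;C)=\obj C$ is represented by~$\F$. For a single $\Cs$-category, $\langle A\rangle=A$.
\item For a groupoid, $\Cmax\mathcal G:=\langle\mathcal G\rangle$ is the \emph{maximal groupoid $\Cs$-category}. By definition, $\Cmax\colon\Gpd\to\Ccat$ is left adjoint to~$\uni$.
\item For two $\Cs$-categories, $\Mul(A,B;C)$ is the set of $*$-functors from the algebraic tensor product $A\otimes_\F B$ to~$C$. Hence $\langle A,B\rangle$ is the enveloping $\Cs$-category of $A\otimes_\F B$, that is, the \emph{maximal tensor product} $A\otimes_{\max}B$. We abbreviate it to $A\otimes B$ and write $a\otimes b$ for $\eta(a,b)$.
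\end{itemize}

\begin{lemma}\label{lemma:exp}
Let $\X,\Y$ be lists as above, and let $Y$ be a $\Cs$-category or a groupoid.
\begin{itemize}
\item[(i)] The exponential law for ordinary functors restricts to a natural bijection $\Mul(\X,Y;C)\simeq\Mul(\X;\Cs(Y,C))$.
\item[(ii)] The $\Cs$-category $\langle\X\rangle\otimes\langle\Y\rangle$ represents $\Mul(\X,\Y;-)$, with universal element $(a,b)\mapsto\eta_\X(a)\otimes\eta_\Y(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The condition on $\Phi$ in the last variable says that its transpose $a\mapsto\Phi(a,-)$ sends objects to $*$-functors. The conditions in the other variables are the same for $\Phi$ and its transpose, since operations on natural transformations are pointwise. The transformations $\Phi(a,-)$ are bounded by~\eqref{eq:bound}.

(ii) Precomposition with $\eta_\X\times\id$ maps $\Mul(\langle\X\rangle,\Y;C)$ to $\Mul(\X,\Y;C)$. Use (i) to move the entries of $\Y$ into the target one at a time. The map becomes $\Hom(\langle\X\rangle,C')\to\Mul(\X;C')$ for an iterated functor category~$C'$, so it is bijective. The order of the variables plays no role in the definition of $\Mul$, so we may apply this twice:
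\[
\Hom(\langle\X\rangle\otimes\langle\Y\rangle,C)\simeq\Mul(\langle\X\rangle,\langle\Y\rangle;C)\simeq\Mul(\X,\langle\Y\rangle;C)\simeq\Mul(\X,\Y;C).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:closed}
The triple $(\Ccat,\otimes,\F)$ is a closed symmetric monoidal category with internal Hom $\Cs(-,-)$, and $\Cmax\colon(\Gpd,\times,1)\to(\Ccat,\otimes,\F)$ is a strong symmetric monoidal functor.
\end{thm}

\begin{proof}
Define $F\otimes G$ by $a\otimes b\mapsto Fa\otimes Gb$. Lemma~\ref{lemma:exp}(i) gives the adjunction $\Hom(A\otimes B,C)\simeq\Hom(A,\Cs(B,C))$.

By Lemma~\ref{lemma:exp}(ii) and induction, every bracketed tensor product of $\langle X_1\rangle,\dots,\langle X_n\rangle$ and copies of~$\F$, in any order, represents $\Mul(X_1,\dots,X_n;-)$, and the universal element is given by the elementary tensors. For groupoids we also have $\Mul(\mathcal G,\mathcal H;C)=\Mul(\mathcal G\times\mathcal H;C)$ and $\Mul(\,;C)=\Mul(1;C)$. Uniqueness of representing objects now provides $\F\simeq\Cmax(1)$ and the other structural isomorphisms, acting by
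\begin{gather*}
(a\otimes b)\otimes c\mapsto a\otimes(b\otimes c),\qquad a\otimes b\mapsto b\otimes a,\\
1\otimes a\mapsto a,\qquad a\otimes1\mapsto a,\qquad g\otimes h\mapsto(g,h).
\end{gather*}
Each naturality or coherence condition compares two $*$-functors out of such a bracketed product. By these formulas the two agree on the universal element, so they are equal.
\end{proof}

\section{The model structure}

\begin{definition}\label{def:classes}
A $*$-functor $F\colon A\to B$ is a \emph{weak equivalence}, or \emph{unitary equivalence}, if there are a $*$-functor $G\colon B\to A$ and natural unitaries $\id_A\to GF$ and $\id_B\to FG$. It is a \emph{cofibration} if it is injective on objects. It is a \emph{fibration} if, for each $x\in\obj A$, every unitary with source $Fx$ is the image of a unitary with source~$x$.
\end{definition}

\begin{thm}\label{thm:model}
These three classes make $\Ccat$ a model category.
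\end{thm}

Note that $\emptyset\to A$ is always a cofibration and $A\to\mathbf 0$ is always a fibration. Let $\mathbf I$ be the maximal $\Cs$-category of the groupoid freely generated by one arrow $0\to1$, so that $*$-functors $\mathbf I\to C$ are unitaries of~$C$. Then the fibrations are the maps with the right lifting property against $0\colon\F\to\mathbf I$.

\begin{lemma}\label{lemma:eq}
A $*$-functor $F\colon A\to B$ is a weak equivalence if and only if it is an equivalence of underlying categories. It is a trivial fibration if and only if it is surjective on objects and fully faithful.
\end{lemma}

\begin{proof}
Let $F$ be an ordinary equivalence. For each $y\in\obj B$ choose an object $Gy$ and an invertible arrow $a_y\colon y\to FGy$. Then $v_y=a_y(a_y^*a_y)^{-1/2}$ is invertible and $v_y^*v_y=1$, so $v_y$ is unitary. As $F$ is fully faithful, $G$ extends uniquely to a $*$-functor with $FG=(\id_B)^v$. Thus $v\colon\id_B\to FG$ is a natural unitary, and the preimages $x\to GFx$ of the arrows $v_{Fx}$ form a natural unitary $\id_A\to GF$. This proves the first claim, whose other direction is clear.

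If $F$ is also a fibration, lifting $v_y^*\colon FGy\to y$ shows that $y$ is in its image. Conversely, let $F$ be fully faithful and surjective on objects. It is then an equivalence, and any unitary $Fx\to y=Fx'$ has a preimage $x\to x'$, which is unitary by faithfulness.
\end{proof}

By the second claim, trivial fibrations are stable under pullback. By the first, the weak equivalences are the maps that become invertible in the category of small categories and isomorphism classes of functors. Hence they satisfy 2-out-of-3 and are closed under retracts.

\begin{prop}\label{prop:key}
Let $i\colon A\to B$ be a cofibration and $p\colon C\to D$ a fibration. Then
\[
[i,p]\colon\Cs(B,C)\longrightarrow P:=\Cs(A,C)\times_{\Cs(A,D)}\Cs(B,D),\qquad L\mapsto(Li,pL),
\]
is a fibration. It is a trivial fibration if $i$ or $p$ is a weak equivalence.
\end{prop}

\begin{proof}
A unitary of $P$ with source $(Li,pL)$ is a pair of natural unitaries $\alpha\colon Li\to U$ and $\beta\colon pL\to V$ with $p\alpha=\beta i$. Put $u_{ix}=\alpha_x$ for $x\in\obj A$; this is unambiguous because $i$ is a cofibration. For every other $y\in\obj B$, let $u_y$ be a unitary with source $Ly$ and $p(u_y)=\beta_y$; it exists because $p$ is a fibration. Then $u\colon L\to L^u$ is a unitary of $\Cs(B,C)$, and $ui$ and $pu$ have the same components as $\alpha$ and~$\beta$. By the uniqueness in Construction~\ref{constr:conj}, they also have the same targets. So $u$ lifts $(\alpha,\beta)$, and $[i,p]$ is a fibration.

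Now consider the square
\[
\xymatrix{
\Cs(B,C)\ar[r]^{i^*}\ar[d]_{p_*}&\Cs(A,C)\ar[d]^{p_*}\\
\Cs(B,D)\ar[r]^{i^*}&\Cs(A,D).
}
\]
Its right and bottom maps are $[\emptyset\to A,\,p]$ and $[i,\,D\to\mathbf 0]$, so they are fibrations. Suppose $p$ is a weak equivalence. Then so are both vertical maps, since a quasi-inverse of $p$ and its two natural unitaries induce the same data on functor categories. The right map is thus a trivial fibration, and so is its pullback $P\to\Cs(B,D)$. The composite of $[i,p]$ with this pullback is the left map, so $[i,p]$ is a weak equivalence by 2-out-of-3. If $i$ is a weak equivalence, argue in the same way with the horizontal maps and $P\to\Cs(A,C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
\textbf{MC1--MC3} (limits and colimits, 2-out-of-3, retracts). Limits and colimits exist by \S\ref{subsec:constr} and Corollary~\ref{cor:colim}, and the weak equivalences were treated after Lemma~\ref{lemma:eq}. Retracts preserve injectivity on objects and the right lifting property against $\F\to\mathbf I$.

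\textbf{MC4} (lifting). A commutative square from $i$ to $p$ is an object of~$P$, and a diagonal filler is a preimage of that object under $[i,p]$. If $i$ or $p$ is trivial, $[i,p]$ is surjective on objects by Proposition~\ref{prop:key} and Lemma~\ref{lemma:eq}.

\textbf{MC5} (factorization). Given $F\colon A\to B$, let $f=(F,\id)\colon\obj A\sqcup\obj B\to\obj B$. Then $F$ factors as $A\to f^*B\to B$, a cofibration followed by a trivial fibration.

Next let $S$ be the set of pairs $(x,u)$, where $x\in\obj A$ and $u$ is a unitary with source~$Fx$, and let $r(x,u)=x$. The projection $R\colon r^*A\to A$ is a trivial fibration, so its section $j\colon x\mapsto(x,1_{Fx})$ is a trivial cofibration. Let $q\colon r^*A\to B$ be the conjugate of $FR$ by the family $(x,u)\mapsto u$. Then $qj=F$. Moreover $q$ is a fibration, because a unitary $v$ with source $q(x,u)$ is the image of $1_x\colon(x,u)\to(x,vu)$.

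Both factorizations are functorial: a commutative square $(U,V)$ from $F$ to $F'$ acts on the two object sets by $U\sqcup V$ and $(x,u)\mapsto(Ux,Vu)$, and on arrows by $V$ and $U$ respectively.
\end{proof}

\subsection{Generating cofibrations}

Let $\mathbf 1$ be the universal $\Cs$-category for one unknown with bound $1$ and no equations. Thus $\Hom(\mathbf 1,C)$ is the set of arrows of $C$ of norm at most one. Let $e\colon\F\sqcup\F\to\mathbf 1$ pick out the source and target of the universal arrow. Let $z\colon\mathbf 1\to\F\sqcup\F$ pick out the zero arrow from the first object to the second.

\begin{lemma}\label{lemma:chains}
Let $\lambda$ be a limit ordinal of uncountable cofinality. The functors $\obj$ and $\Hom(\mathbf 1,-)$ preserve the colimit of every chain $(C_\xi)_{\xi<\lambda}$ in $\Ccat$.
\end{lemma}

\begin{proof}
The colimits of the sets of objects and of the sets of arrows form a $*$-category~$C$, which is the colimit of the chain among $*$-categories. Define $\|a\|$ as the infimum of the norms of the representatives of~$a$. Any countably many representatives become equal at some stage, by the hypothesis on~$\lambda$, and the transition maps are contractive. So every representative of $a$ has norm exactly $\|a\|$ from some stage on. Consequently, any countable family of arrows of $C$ lifts to a single $C_\xi$ so as to preserve their norms and any given countable set of equations between them.

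The norm axioms, including the $\Cs$-identity and~\eqref{eq:pos}, involve finitely many arrows each, and therefore hold in~$C$. A Cauchy sequence $(a_n)$, lifted together with its differences $a_n-a_m$, is Cauchy in some~$C_\xi$; it converges there, and hence in~$C$. So $C$ is a $\Cs$-category, and it is the colimit in $\Ccat$. Since every arrow has a representative of the same norm, the lemma follows.
\end{proof}

\begin{prop}\label{prop:gen}
The model category $\Ccat$ is cofibrantly generated by
\[
I=\{\,\emptyset\to\F,\ \ e\colon\F\sqcup\F\to\mathbf 1,\ \ z\colon\mathbf 1\to\F\sqcup\F\,\}\qquad\text{and}\qquad J=\{\,\F\to\mathbf I\,\}.
\]
\end{prop}

\begin{proof}
We check \cite[Definition~2.1.17]{hovey}. The domains $\emptyset$, $\F$, $\F\sqcup\F$ and $\mathbf 1$ are small by Lemma~\ref{lemma:chains}, and we have seen that $J$ detects the fibrations. For $F\colon A\to B$, the right lifting properties against the three maps of $I$ say, in order:
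\begin{itemize}
\item $F$ is surjective on objects;
\item $F$ maps the closed unit ball of each $A(x,x')$ onto that of $B(Fx,Fx')$;
\item if $\|a\|\le1$ and $Fa=0$, then $a=0$.
\end{itemize}
By scaling and Lemma~\ref{lemma:eq}, these make $F$ a trivial fibration. Conversely, a trivial fibration has all three properties. For the second, note that a fully faithful $F$ is isometric, because $A\to(\obj F)^*B$ and its inverse are both contractive.
\end{proof}

\subsection{The monoidal axiom}

\begin{cor}\label{cor:monoidal}
With the maximal tensor product, $\Ccat$ is a symmetric monoidal model category.
\end{cor}

\begin{proof}
The unit $\F$ is cofibrant. By adjunction, the pushout product axiom in a closed symmetric monoidal category is equivalent to the assertion of Proposition~\ref{prop:key} for its internal Hom \cite[Lemma~4.2.2]{hovey}.
\end{proof}

\subsection{The simplicial enrichment}

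We use the following classical facts on the nerve $N\colon\Gpd\to\sSet$ (see \cite{gz,gj}). Its left adjoint, the fundamental groupoid functor~$\Pi$, preserves finite products. Every horn of dimension at least two in $N\mathcal G$ has a unique filler. Finally, $N$ takes equivalences of groupoids to homotopy equivalences. Put $\pi=\Cmax\circ\Pi$ and $\nu=N\circ\uni$, so that $\pi$ is left adjoint to~$\nu$.

\begin{thm}\label{thm:simplicial}
The functor $\pi\colon\sSet\to\Ccat$ is a strong symmetric monoidal left Quillen functor, and so makes $\Ccat$ a symmetric $\sSet$-algebra in the sense of \cite[\S4.2]{hovey}. With the operations $A\otimes\pi K$, $\Cs(\pi K,A)$ and $\Map(A,B)=\nu\,\Cs(A,B)$, it is a simplicial model category.
\end{thm}

\begin{proof}
Both $\Pi$ and $\Cmax$ are strong symmetric monoidal, the latter by Theorem~\ref{thm:closed}. A unitary equivalence restricts to an equivalence of the groupoids of unitaries, so $\nu$ preserves weak equivalences. Let $p$ be a fibration. Then $\nu p$ has the right lifting property against the horn inclusions of dimension at least two, since fillers exist uniquely in its source and in its target. In dimension one, the lifting property is Definition~\ref{def:classes}, applied to a unitary or to its adjoint. Thus $\nu p$ is a Kan fibration, and $\nu$ is a right Quillen functor.

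Since $\pi$ is strong monoidal, $(A,K)\mapsto A\otimes\pi K$ is an action of $\sSet$ on $\Ccat$. Theorem~\ref{thm:closed} gives natural bijections
\[
\Hom(A,\Cs(\pi K,B))\simeq\Hom(A\otimes\pi K,B)\simeq\sSet(K,\nu\,\Cs(A,B)).
\]
Finally, $\nu$ preserves pullbacks. So for a cofibration $i\colon A\to B$ and a fibration $p\colon C\to D$, the map
\[
\Map(B,C)\longrightarrow\Map(A,C)\times_{\Map(A,D)}\Map(B,D)
\]
is $\nu[i,p]$. By Proposition~\ref{prop:key} it is a Kan fibration, and it is trivial if $i$ or $p$ is.
\end{proof}

\end{document}
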